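\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}
\newcommand{\hx}{\widehat\xi}
\newcommand{\hy}{\widehat\tau}
\newcommand{\Sym}{\operatorname{Sym}}

\title[The equivariant dual Steenrod algebra as Koszul cycles]
{The $C_p$-equivariant dual Steenrod algebra\\ via the cycles of a Koszul complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Hu--Kriz--Somberg--Zou description of the
$C_p$-equivariant dual Steenrod algebra for odd $p$, starting from Milnor's
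theorem and the Tate square. We show that its ``good tail'' is the ring of cycles
in an explicit Koszul complex. The additive decomposition, generators and relations
can be read off from this complex. One clause of the original theorem says that the
whole algebra is a trivial square-zero extension of its good tail. We prove this
clause for $p\ge5$, and we disprove and correct it for $p=3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be an odd prime and $G=C_p$. Let $H$ be the Eilenberg--Mac\,Lane
$G$-spectrum of the constant Mackey functor $\underline{\F}_p$, and put
$A_\star=\pi_\star(H\wedge H)$. We work $p$-locally. Fix a faithful complex
character $\beta$. The power maps $S^\beta\to S^{\beta^i}$, $p\nmid i$, are
equivalences, so it suffices to consider degrees $k+\ell\beta$. Koszul signs
depend on the parity of $k$.

\subsection*{Known results}
Milnor \cite{M} computed the ordinary dual Steenrod algebra $\cA_*$. The Borel
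version goes back to Greenlees \cite{G}, and Hu and Kriz \cite{HK} used the Tate
square to treat $G=C_2$. For odd $p$, Sankar and Wilson \cite{SW} decomposed
$H\wedge H$ as an $H$-module, using Lewis's computation for equivariant projective
space, norms, and a detection criterion for equivalences.

Hu, Kriz, Somberg and Zou \cite[Theorem 10]{HKSZ} then described the ring
$A_\star$. Their proof computes the cohomology of the equivariant projective and
lens spaces by spectral sequences, splits a smash square by Mackey functor
resolutions, and invokes \cite{SW}. I know of no other proof. (Pan's recent paper
\cite{P} concerns the $\Z$-graded algebra of operations.)

\subsection*{Notation}
Let $b\in H_{-\beta}$ be the Euler class and $v\in H_{2-\beta}$ the orientation
class, and put $P=\F_p[b,v]$. In Borel cohomology $v$ is invertible, and
$H^*(BG;\F_p)=\F_p[t]\otimes\Lambda[u]$, where $t=b/v$ is the Bockstein of $u$.
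Put $w=vu$. We also write $v,w,t,u$ for the images of these classes under the
\emph{right} unit $H\to H\wedge H$, and $v_0,w_0,t_0,u_0$ for their images under
the left unit. The two units agree on $b$, which comes from the sphere.

Let $A^c=\pi_\star F(EG_+,H\wedge H)$. The \emph{good tail} $A^g$ is the image of
$A_\star\to A^c$, and the \emph{derived tail} $A^d$ is the kernel. Let $Q$ be the
Mackey functor that is $\F_p$ on the free orbit and $0$ on the fixed orbit, and put
$HM=\Sigma^{\beta-2}HQ$.

We will define elements $\tau_0$ and $x_n,y_n,\hx_n,\hy_n,\theta_n,\mu_n$
$(n\ge1)$ of $A^g$, with $|\tau_0|=1$ and
\begin{gather*}
|x_n|=|\hy_n|=|y_n|-1=|\hx_n|+1=2p^{n-1}+(p^n-p^{n-1}-1)\beta,\\
|\theta_n|=|\mu_n|-1=(p^n-1)\bigl(2+(p-1)\beta\bigr).
\end{gather*}
They are the elements of \cite{HKSZ}. Our
$v_0,u_0,v,u,x_n,y_n,\theta_n,\mu_n,A^c$ are denoted there by
$\sigma^{-2},u,\rho^{-2},\overline u,\underline\xi_n,\underline\tau_n,
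\underline\theta_n,\underline\mu_n,A^{cc}_\star$.

Let $\cF$ be the set of monomials of
$\F_p[\theta_1,\theta_2,\dots]\otimes\Lambda[\tau_0,\mu_1,\mu_2,\dots]$. Consider
finite products
\[
Y=\tau_0^e\prod_{n\ge1}\theta_n^{k_n}h_n,\qquad
h_n\in\{1,\mu_n\}\cup\{x_n^i,\ x_n^{i-1}\hx_n,\ x_n^{i-1}\hy_n:1\le i<p\},
\]
with $e\in\{0,1\}$ and $k_n\ge0$. Call $Y$ \emph{basic} if some $h_n$ lies outside
$\{1,\mu_n\}$, the first such $h_n$ has a hat, and no later factor contains a
$\hy$. Let $r=r(Y)$ be the number of hats. Define $DY$ by the Leibniz rule, with
$D\hx_n=x_n$, $D\hy_n=y_n$, and $D=0$ on the other letters.

\begin{theorem}\label{main}
Let $p$ be an odd prime.
\begin{enumerate}
\item[(a)] $A^g$ is the ring of cycles in the differential graded algebra
\[
K=\frac{\F_p[b,v,x_n,\theta_n:n\ge1]}{(x_n^p-v\theta_n-b^{p-1}x_{n+1})}
\otimes\Lambda[\tau_0,z,\eta,s_1,s_2,\dots].
\]
Here $d$ has degree $1-\beta$, with $dz=b$, $d\eta=v$, $ds_n=x_n$, and $d=0$ on the
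other generators.

\item[(b)] $A^g$ is a free $P$-module on the pairs $\{\varphi,w\varphi\}$ for
$\varphi\in\cF$ and the pairs $\{b^{1-r}Y,\ b^{1-r}DY\}$ for $Y$ basic. In
particular, $b^{r-1}$ is the largest power of $b$ dividing $Y$. These pairs give a
decomposition of $P$-modules
\[
A_\star\cong\bigoplus_{\varphi\in\cF}\Sigma^{|\varphi|}H_\star\ \oplus
\bigoplus_{Y\text{ basic}}\Sigma^{|DY|+(r-1)\beta}HM_\star .
\]

\item[(c)] Let $A^0\subset A^c$ be the algebra generated over
$\F_p[b,v_0]\otimes\Lambda[w_0]$ by $\tau_0$ and all
$x_n,y_n,\hx_n,\hy_n,\theta_n,\mu_n$. Then $A^g=A^c\cap A^0[b^{-1}]$. Thus these
elements generate $A^g$, subject to the relations and divisions by $b$ that are valid
in $A^c$. The relations include \eqref{rels} below.

\item[(d)] $A^d$ is a square-zero ideal. As an $A^g$-module it is the shifted local
cohomology $\Sigma^{-1}H^2_{(b,v_0)}(A^g)$.

\item[(e)] If $p\ge5$, then $A_\star\to A^g$ has a ring section. So $A_\star$ is
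the trivial square-zero (``abelian'') extension $A^g\oplus A^d$.
\end{enumerate}
\end{theorem}

Parts (b)--(e) are \cite[Theorem 10]{HKSZ}, with two points made explicit. First,
the basic monomials select an independent family from the ``admissible'' ones used
there, and include the factors $\tau_0,\theta_n,\mu_n$. Second, generation has to
allow division by $b$ (Remark~\ref{division}).

The theorem in \cite{HKSZ} also asserts (e) for $p=3$. That case is false, and the
following statement replaces it.

\begin{theorem}\label{three}
Let $p=3$. The elements
\[
U=\hx_1\hx_2/b,\qquad V=(\hx_1x_2-x_1\hx_2)/b
\]
have product zero in $A^g$, but any two lifts of them to $A_\star$ have nonzero
product. Hence $A_\star\to A^g$ has no ring section. If $\alpha$ generates
$H_{3\beta-3}\cong\F_3$, then $A_\star/\alpha A_\star\to A^g$ does have a ring
section.
\end{theorem}

\subsection*{What is new}
The closed form (a), Theorem~\ref{three}, and the proofs are new. The idea is to
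adjoin odd variables $z,\eta$ with $w=b\eta-vz$. This makes the good tail a free
module, with a monomial basis that can be compared directly with Milnor's. Taking
cycles removes the variables again.

Parts (a)--(d) are proved in \S\S\ref{tate}--\ref{cycles}, and (e) in
\S\ref{split}. The proof uses no equivariant projective or lens spaces, spectral
sequences, norms or Mackey resolutions, and no result of \cite{SW} or \cite{HKSZ}.
I do take ideas from these papers: the series \eqref{series} appear in \cite{HKSZ},
and the spectrum $T$ and the shape of the basis come from \cite{SW,HKSZ}.
Section~\ref{prime3} is needed only for Theorem~\ref{three}.

\section{The Tate square}\label{tate}

For an $H$-module $X$ put
\[
X^c=\pi_\star F(EG_+,X),\qquad X^\phi=X_\star[b^{-1}]=\pi_*(\Phi^GX)[b^{\pm1}],
\qquad X^t=X^c[b^{-1}].
\]
The Tate square \cite{GM} gives a long exact sequence
\begin{equation}\label{mv}
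\cdots\to X^t_{\star+1}\xrightarrow{\ \delta\ }X_\star\to
X^\phi_\star\oplus X^c_\star\to X^t_\star\to\cdots.
\end{equation}
Let $\{e\}$ be a family of homogeneous elements of $X^\phi\times_{X^t}X^c$, of which
only finitely many have underlying degree $k+2\ell$ below any given bound. Call it a
\emph{common basis} if
\[
X^\phi=\bigoplus_e P[b^{-1}]\,e\qquad\text{and}\qquad X^c=\prod_e P[v^{-1}]\,e .
\]
Products and completions are always taken degreewise. Put
$N=P[b^{-1},v^{-1}]/(P[b^{-1}]+P[v^{-1}])$.

\begin{lemma}\label{common}
If $\{e\}$ is a common basis, then $X^\phi$ and $X^c$ embed in $X^t$. The map
$X_\star\to X^c$ has image $X^g=X^\phi\cap X^c=\bigoplus Pe$, and $\delta$ identifies
its kernel with
\[
\Sigma^{-1}N\otimes_PX^g=\Sigma^{-1}H^2_{(b,v)}(X^g).
\]
As a $P$-module, $X_\star\cong\bigoplus_e(P\oplus\Sigma^{-1}N)e$.
\end{lemma}

\begin{proof}
In a fixed degree, an element of $X^t$ is a formal linear combination of terms
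$b^iv^je$. The exponents are determined by $e$, and $i\to\infty$ with the underlying
degree of $e$. The element lies in $X^c$ if and only if all its terms have $i\ge0$.
It lies in $X^\phi$ if and only if it is a finite sum whose terms have $j\ge0$. So the
last map in \eqref{mv} has kernel $\bigoplus Pe$ and cokernel $\bigoplus Ne$. The
resulting extension of $P$-modules splits because $X^g$ is free.
\end{proof}

\subsection*{The coefficients}
We have $H^c=P[v^{-1}]\otimes\Lambda[w]$. In integer degrees, $H_*$ is $\F_p$ in
degree $0$, and it injects into $H^c_*$. Also $H^c_*$ is the nonpositive part of
$H^t_*$. So \eqref{mv} shows that $H^\phi_*$ is the nonnegative part of $H^t_*$, that
is, $H^\phi=P[b^{-1}]\otimes\Lambda[w]$. Thus $H$ has common basis $\{1,w\}$, and its
good tail is
\[
\Gamma=P\otimes\Lambda[w].
\]
The class $w$ lifts uniquely to $H_{1-\beta}\cong\F_p$.

The cofiber of $HQ\to H$ is nonequivariantly contractible and has homotopy
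$\F_p[b^{\pm1}]$. Hence $HQ^c=H^c$, and $HQ^\phi$ is the ideal $(v,w)$ of $H^\phi$.
So $HQ$ has common basis $\{v,w\}$. Therefore $HM$ has a common basis of two
elements, in degrees $0$ and $-1$.

\subsection*{The square for $H\wedge H$}
Let $\mathbf k$ be the ordinary spectrum $H\F_p=H^G$, inflated to a $G$-spectrum.
The ring map $\mathbf k\to H$ makes $A_\star$ an algebra over
$\cA_*=\F_p[\xi_1,\xi_2,\dots]\otimes\Lambda[\tau_0,\tau_1,\dots]$.

The spectrum $\Phi^GH$ is a free $H\F_p$-module on the monomials in $v/b$ and $w/b$,
and $\Phi^G$ preserves smash products. Also
$\mathbf k\wedge\mathbf k\to H\wedge H$ is an underlying equivalence, so $A^c$ in
integer degrees is the $(H\F_p\wedge H\F_p)$-cohomology of $BG$. Consequently
\[
A^\phi=\cA_*[b^{\pm1},v_0,v]\otimes\Lambda[w_0,w],\qquad
A^c=\cA_*[v_0^{\pm1}][[b]]\otimes\Lambda[u_0].
\]
On $H^*(BG;\F_p)$ the right unit is the coaction that defines Milnor's generators
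\cite{M}:
\begin{equation}\label{milnor}
t=\sum_{i\ge0}\xi_it_0^{p^i},\qquad u=u_0+\sum_{i\ge0}\tau_it_0^{p^i}
\qquad(\xi_0=1).
\end{equation}
Since $v=b/t$ and $w=vu$, this determines the map $A^\phi\to A^t$. Note that
$v\equiv v_0$ and $u\equiv u_0$ modulo $bA^c$.

\section{The Koszul complex}\label{koszul}

Let $\Omega=P\otimes\Lambda[z,\eta]$, with $|z|=-1$, $|\eta|=1$, $dz=b$ and
$d\eta=v$. Its ring of cycles is $\Gamma$, where we identify
\[
w=d(z\eta)=b\eta-vz .
\]
For $?\in\{\phi,c,t\}$ put $K^?=\Omega\otimes_\Gamma A^?$. Solving the last equation
for $\eta$ or for $z$ gives
\[
K^\phi=\Lambda[z]\otimes A^\phi,\qquad K^c=\Lambda[\eta]\otimes A^c\subset K^t .
\]
So the rings of cycles in $K^\phi$ and $K^c$ are $A^\phi$ and $A^c$.

For $n\ge1$ truncate the series \eqref{milnor} and set
\[
a_n=b^{-p^n}v_0^{p^{n-1}},\qquad f_n=a_n\sum_{i<n}\xi_it_0^{p^i},\qquad
g_n=a_n\Bigl(u_0+\sum_{i<n}\tau_it_0^{p^i}\Bigr).
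\]
After substituting $t_0=b/v_0$ and $u_0=w_0/v_0$, no negative power of $v_0$ remains.
So these formulas define elements of $A^\phi$. Define elements of $K^\phi$ by
\[
s_n=za_n-\eta f_n+g_n,\qquad x_n=ds_n=ba_n-vf_n,\qquad
\theta_n=b^{p-1}f_{n+1}-v^{p-1}f_n^p .
\]
Since $a_n^p=a_{n+1}$, we have
\begin{equation}\label{rel}
v\theta_n=x_n^p-b^{p-1}x_{n+1}.
\end{equation}
Equivalently, the following element is a cycle:
\begin{equation}\label{mu}
\mu_n=\eta\theta_n-x_n^{p-1}s_n+b^{p-1}s_{n+1}.
\end{equation}
Finally put $y_n=-d(\eta s_n)=\eta x_n-vs_n=wa_n-vg_n$. By \eqref{milnor}, in $A^t$
we have
\begin{equation}\label{series}
x_n=v\sum_{i\ge n}\xi_i\,b^{p^i-p^n}v_0^{p^{n-1}-p^i},\qquad
y_n=v\sum_{i\ge n}\tau_i\,b^{p^i-p^n}v_0^{p^{n-1}-p^i}.
\end{equation}
These series lie in $A^c$. Since $v$ is invertible there, $s_n=(\eta x_n-y_n)/v$,
$\theta_n$ and $\mu_n$ also map into $K^c$.

Let $\cB$ be the set of finite products $\tau_0^e\prod_n\theta_n^{k_n}e_n$ with
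$e\in\{0,1\}$, $k_n\ge0$ and
\[
e_n\in E_n=\{1,\mu_n\}\cup\{x_n^{i-1}s_n,\ x_n^i:1\le i<p\}.
\]

\begin{proposition}\label{basis}
We have
\[
K^\phi=\bigoplus_{m\in\cB}\Omega[b^{-1}]\,m,\qquad
K^c=\prod_{m\in\cB}\Omega[v^{-1}]\,m .
\]
Their intersection $\bigoplus\Omega m$ in $K^t$ is the differential graded algebra
$K$ of Theorem~\ref{main}(a).
\end{proposition}

\begin{proof}
\emph{The Borel side.} The ring $K^c$ is $b$-torsion-free and $b$-adically complete.
Since $z\equiv-u_0$ modulo $b$, we have
$K^c/b=\cA_*[v^{\pm1}]\otimes\Lambda[z,\eta]$. Modulo $(b,z,\eta)$, and up to signs
and powers of $v$, formulas \eqref{rel}--\eqref{series} give
\[
x_n\equiv\xi_n,\qquad s_n\equiv\tau_n,\qquad\theta_n\equiv\xi_n^p,\qquad
\mu_n\equiv\xi_n^{p-1}\tau_n .
\]
So $\cB$ reduces to Milnor's monomial basis. As $(z,\eta)$ is nilpotent, $\cB$ is a
basis of $K^c/b$ over $\F_p[v^{\pm1}]\otimes\Lambda[z,\eta]$. Expanding in powers of
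$b$ gives the formula for $K^c$.

\emph{The geometric side.} Here $b$ is a unit, so we may set $b=1$ and grade by $k$
alone. Then
\[
K^\phi=R\otimes\F_p[v]\otimes\Lambda[z,\eta],\qquad
R=\cA_*[v_0]\otimes\Lambda[w_0].
\]
This is bounded below and finite in each degree, $v$ has positive degree, and
$(z,\eta)$ is nilpotent. By graded Nakayama, it suffices to show that $\cB$ reduces to
a basis of $R=K^\phi/(v,z,\eta)$. In this quotient
\[
x_n=v_0^{p^{n-1}},\qquad\theta_n=f_{n+1},\qquad s_n=g_n,\qquad
\mu_n=s_{n+1}-x_n^{p-1}s_n .
\]
Modulo $x_1=v_0$ we have $s_1\equiv w_0+\tau_0$, and $\theta_n\equiv\xi_n$,
$s_{n+1}\equiv\tau_n$ for $n\ge1$. By Nakayama again,
\[
R=\F_p[\theta_1,\theta_2,\dots]\otimes\Lambda[\tau_0]\otimes R_1,
\qquad\text{where }R_n=\F_p[x_n]\otimes\Lambda[s_n,s_{n+1},\dots].
\]
Since $x_{n+1}=x_n^p$, the ring $R_n$ is free over $R_{n+1}$ on the elements $x_n^i$
and $x_n^is_n$ with $0\le i<p$. Replacing $x_n^{p-1}s_n$ by $\mu_n$ is a triangular
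change of basis, so $R_n$ is free over $R_{n+1}$ on $E_n$. In any fixed degree, $R_n$
agrees with $\F_p$ for large $n$. Hence the finite products $\prod e_n$ form a basis
of $R_1$, as required.

\emph{The presentation.} By \eqref{rel} there is a map of differential graded algebras
$K\to K^\phi\cap K^c=\bigoplus\Omega m$, and it is onto. The relations show that $K$
is spanned over $\Omega$ by the monomials in $\tau_0,s_n,x_n,\theta_n$ whose
$x$-exponents are less than $p$. These also reduce to Milnor's basis modulo
$(b,z,\eta)$. By the first paragraph they are $\Omega$-independent in $K^c$, so the
map is injective.
\end{proof}

\section{Taking cycles: proof of Theorem~\ref{main}(a)--(d)}\label{cycles}

Let $\cM\subset\cB$ consist of the products whose first factor
$e_n\notin\{1,\mu_n\}$ has the form $x_n^{i-1}s_n$. For $m\in\cM$, let $m'$ be
obtained by changing that factor to $x_n^i$. Then
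$\cB=\cF\sqcup\cM\sqcup\{m'\}$, and $dm$ is $\pm m'$ plus a linear combination of
elements of $\cM$. So we may replace each $m'$ by $dm$ in the basis. This writes $K$
as a sum of subcomplexes:
\begin{equation}\label{blocks}
K=\bigoplus_{\varphi\in\cF}\Omega\varphi\ \oplus\
\bigoplus_{m\in\cM}(\Omega m\oplus\Omega\,dm).
\end{equation}
The cycles of $\Omega\varphi$ are $\Gamma\varphi$. Since
$d(\omega m)=(d\omega)m\pm\omega\,dm$, the cycles of $\Omega m\oplus\Omega\,dm$ are
$d(\Omega m)\cong\Omega m$. The same applies to the sum $K^\phi$ and the product
$K^c$, whose cycles are $A^\phi$ and $A^c$. Therefore
\begin{equation}\label{cb}
\varphi,\ w\varphi\quad(\varphi\in\cF),\qquad\qquad
dm,\ d(zm),\ d(\eta m),\ d(z\eta m)\quad(m\in\cM)
\end{equation}
is a common basis for $H\wedge H$. By Lemma~\ref{common}, $A^g=A^\phi\cap A^c$ is the
ring of cycles of $K$. This proves (a).

\medskip
Let $\varepsilon:K^\phi\to A^\phi$ be the $A^\phi$-algebra map with
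$\varepsilon(z)=0$. Then $\varepsilon(\eta)=w/b$, and
\begin{equation}\label{eps}
d(za)=b\,\varepsilon(a)\qquad\text{for all }a\in K^\phi .
\end{equation}
Define the remaining generators by
\begin{equation}\label{hats}
\hx_n=-d(zs_n)=ty_n-ux_n,\qquad\hy_n=d(z\eta s_n)=\hx_nw/b=y_nu .
\end{equation}
Thus $\varepsilon(s_n)=-\hx_n/b$. Applying $b\varepsilon$ to \eqref{mu} gives
$b\mu_n=w\theta_n+x_n^{p-1}\hx_n-b^{p-1}\hx_{n+1}$. This formula and \eqref{rel},
\eqref{series}, \eqref{hats} are the formulas of \cite[\S4]{HKSZ}, so our elements of
$A^g$ agree with theirs.

Write $m\in\cM$ as $\pm c\,s_{i_1}\cdots s_{i_r}$, where $i_1<\dots<i_r$ and $c$ is a
monomial in $\tau_0,x_n,\theta_n,\mu_n$. Since $\varepsilon$ is multiplicative,
\eqref{eps} gives
\[
d(zm)=\pm b^{1-r}c\,\hx_{i_1}\hx_{i_2}\cdots\hx_{i_r},\qquad
d(z\eta m)=\pm b^{1-r}c\,\hy_{i_1}\hx_{i_2}\cdots\hx_{i_r}.
\]
Up to sign, these are exactly the elements $b^{1-r}Y$ with $Y$ basic.

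Consider the derivation of $K$ that sends $z$ to $1$ and kills the other generators
in (a). It anticommutes with $d$, as one checks on generators. So it sends $\hx_n$ to
$x_n$ and $\hy_n$ to $y_n$, and hence agrees with $D$. It sends $d(zm)$ to $-dm$ and
$d(z\eta m)$ to $-d(\eta m)$. Thus \eqref{cb} is, up to signs, the basis in (b).
Lemma~\ref{common}, applied to $H\wedge H$, $H$ and $HM$, now gives the decomposition
in (b).

\medskip
The definitions of $x_1$ and $\hx_1=-b\varepsilon(s_1)$ read
\begin{equation}\label{units}
v=v_0-b^{p-1}x_1,\qquad w=w_0+b\tau_0+b^{p-1}\hx_1 .
\end{equation}
So $v,w\in A^0$, and $\varepsilon$ maps every generator of $K$ into $A^0[b^{-1}]$.
Hence $A^\phi=\varepsilon(K[b^{-1}])=A^0[b^{-1}]$, which proves (c). The relations
singled out in \cite[Theorem 10]{HKSZ} follow from \eqref{hats} and $u^2=y_n^2=0$:
\begin{equation}\label{rels}
\begin{gathered}
v\hx_n=by_n-x_nw,\qquad v\hy_n=y_nw,\qquad b\hy_n=\hx_nw,\qquad
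\hx_ny_n=x_n\hy_n,\\
\hy_nw=\hy_m\hy_n=\hy_ny_n=\hy_n\hx_n=\hx_n^{\,2}=y_n^2=0 .
\end{gathered}
\end{equation}

By Lemma~\ref{common}, the $A_\star$-linear map $\delta$ identifies $A^d$ with
$\Sigma^{-1}H^2_{(b,v)}(A^g)$. By \eqref{units}, the ideals $(b,v)$ and $(b,v_0)$ of
$A^g$ coincide. Every element of $A^d$ is killed by a power of $b$ and is divisible by
all powers of $b$. So $(A^d)^2=0$, which proves (d). \qed

\begin{remark}\label{division}
Division by $b$ is needed in (c). Modulo the ideal $(b,u)$ of $A^c$, each generator of
$A^0$ is zero or a Milnor monomial times a power of $v$. The monomial $\xi_2\tau_1$
arises only from $v^jx_2y_1$ with $j\ge0$. Hence the element
$d(s_1s_2)=(x_2y_1-x_1y_2)/v$ of $A^g$ is not in $A^0$.
\end{remark}

\section{The ring section: proof of Theorem~\ref{main}(e)}\label{split}

We realize the Koszul complex by a spectrum. Let $\kappa$ be the double desuspension
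of the orbit map $S^\beta\to S^\beta/G=S^2$, and form the cofiber sequence
\[
S^{\beta-2}\xrightarrow{\ \kappa\ }S^0\xrightarrow{\ j\ }T
\xrightarrow{\ \partial\ }S^{\beta-1}.
\]
Put $d=j\partial:T\to\Sigma^{\beta-1}T$. Then $dj=0$ and $d^2=0$.

\begin{lemma}\label{ring}
In the homotopy category, $T$ has a commutative multiplication with unit $j$ for which
$d$ is a derivation. It is associative if $p\ge5$.
\end{lemma}

\begin{proof}
For $r<p$, let $q_r:T^{\wedge r}\to\Sym^rT$ be the projection onto the image of the
averaging idempotent of $\Sigma_r$. Put
$i_r=q_r(j^{\wedge(r-1)}\wedge1):T\to\Sym^rT$. The underlying spectrum of $T$ is the
mod $p$ Moore spectrum, and $\Phi^GT=S^0\vee S^{-1}$. In both cases the mod $p$
homology has a basis $\{1,y\}$ with $y$ odd. Its $r$th symmetric power has basis
$\{1^r,1^{r-1}y\}$. So $i_r$ is an equivalence.

Put $\nu=i_2^{-1}q_2$. This multiplication is commutative and unital. The map
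$d_2=d\wedge1+1\wedge d$ commutes with the transposition, so it induces a map $\bar d$
on $\Sym^2T$. Since $dj=0$, we have $\bar d\,i_2=i_2d$. Hence $\nu d_2=d\nu$.

The identity $q_2=q_2(j\wedge\nu)$ says that, inside a symmetric power, two factors
may be replaced by the unit and their product. If $p\ge5$, using it twice gives
$i_3\nu(\nu\wedge1)=q_3=i_3\nu(1\wedge\nu)$.
\end{proof}

The image of $\kappa$ generates $H_{\beta-2}=\widetilde H^2(S^\beta/G;\F_p)$. By
\S\ref{tate} this group is spanned by $\delta(w/bv)$, so it is killed by $b$ and $v$.
Hence there are $z,\eta\in(T\wedge H)_\star$ with $\partial z=b$ and $\partial\eta=v$.
By exactness, $b\eta-vz=c\,j(w)$ for some $c\in\F_p$.

If $c$ were $0$, then by \eqref{mv} the pair $(z/b,\eta/v)$ would come from a class
$a\in(T\wedge H)_{\beta-1}$. It would satisfy $\partial a=1$, forcing $\kappa=0$ in
$H_\star$. So $c\ne0$. Multiplying $\partial$ by a lift of $c$ to $\Z_{(p)}^\times$,
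and $z,\eta$ by $c^{-1}$, we may assume $b\eta-vz=j(w)$.

Let $B=\pi_\star(T\wedge H\wedge H)$, and map $z,\eta$ into $B$ by the right unit.
The product on $B$ is $A_\star$-bilinear, and $\partial:B\to A_\star$ is right
$A_\star$-linear. Since $\kappa$ vanishes in $A^\phi$ and $A^c$, the cofiber sequence
gives $B^\phi=A^\phi\{1,z\}$ and $B^c=A^c\{1,\eta\}$. The odd classes $z,\eta$ square
to zero. So the Tate square of $T\wedge H\wedge H$ gives the diagram
$K^\phi\to K^t\leftarrow K^c$, compatibly with products and with $d$. By
Proposition~\ref{basis} and Lemma~\ref{common},
\[
B\to K\quad\text{is surjective with $b$-divisible kernel.}
\]

Now let $p\ge5$, so that $B$ is a commutative differential graded algebra. Choose
lifts $\tilde\theta_n,\tilde\mu_n\in A_\star$ and $\tilde s_1\in B$. Inductively put
$\tilde x_n=d\tilde s_n$, and choose a lift $\tilde s_{n+1}$ such that \eqref{mu}
holds exactly in $B$:
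\[
j\tilde\mu_n=\eta\,j\tilde\theta_n-\tilde x_n^{p-1}\tilde s_n
+b^{p-1}\tilde s_{n+1}.
\]
This is possible because the error for an arbitrary lift lies in the $b$-divisible
kernel. Applying $d$ shows that the lifts satisfy \eqref{rel}. By the presentation of
$K$, they define, together with $b,v,z,\eta,\tau_0$, a section $\lambda:K\to B$ of
differential graded algebras.

Let $W=\F_p[\theta_n]\otimes\Lambda[\tau_0,\mu_n]$ be the span of $\cF$. Our lifts
give a ring map $W\to A_\star$, $\varphi\mapsto\tilde\varphi$, with
$j\tilde\varphi=\lambda(\varphi)$. By \eqref{blocks}, $A^g=W\oplus dK$. Define
\[
\psi:A^g\to A_\star,\qquad\psi(\varphi+da)=\tilde\varphi+\partial\lambda(a).
\]
This is well defined: if $da=0$, then $a\in W\oplus dK$, so $\lambda(a)$ lies in the
image of $j$ and is killed by $\partial$. We have $j\psi=\lambda$ on $A^g$, so $\psi$
is a section. It is multiplicative on $W$, and for every $c\in A^g$,
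\[
\psi(da)\,\psi(c)=\partial\bigl(\lambda(a)\cdot j\psi(c)\bigr)
=\partial\lambda(ac)=\psi(da\cdot c).
\]
So $\psi$ is a ring map. It preserves $b,v,w,v_0,w_0$, because $A^d$ vanishes in their
degrees by \eqref{cb}. This completes the proof of Theorem~\ref{main}. \qed

\section{The prime 3: proof of Theorem~\ref{three}}\label{prime3}

Let $p=3$. We use the $3$-local stable stems $\pi_1=\pi_2=0$ and $\pi_3=\Z/3$. We also
use Toda's theorem that no unital multiplication on the mod $3$ Moore spectrum is
homotopy associative \cite{T1,T2}.

\begin{lemma}\label{assoc}
The associator $\nu(\nu\wedge1)-\nu(1\wedge\nu)$ equals
$j\circ\alpha\circ\partial^{\wedge3}$ for a class $\alpha\in\pi_{3\beta-3}S^0$ whose
image in $H_\star$ is $\pm\delta(1/b^2v)$.
\end{lemma}

\begin{proof}
Every map $f:X\to T$ extends along $j\wedge1$, namely to $\nu(1\wedge f)$. So for
every $X$ the sequence
\[
0\to[S^{\beta-1}\wedge X,T]\xrightarrow{\ \partial^*\ }[T\wedge X,T]
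\xrightarrow{\ j^*\ }[X,T]\to0
\]
is exact. The associator vanishes when restricted along $j$ in any one variable.
Applying the sequence in each variable in turn, we find that the associator is
$\alpha'\circ\partial^{\wedge3}$ for some $\alpha'\in\pi_{3\beta-3}T$.

For $n\ge2$, let $L^{2n-1}=S(n\beta)/G$ be the ordinary lens space. The cofiber
sequence $S(n\beta)_+\to S^0\to S^{n\beta}$ gives compatible isomorphisms
\[
\pi_{n\beta-n}S^0\cong\pi^{n-1}(L^{2n-1}),\qquad
H_{n\beta-n}\cong H^{n-1}(L^{2n-1};\F_3),
\]
where $\pi^*$ is $3$-local stable cohomotopy. Restriction to the trivial group
corresponds to pullback to $S^{2n-1}$. We have $\pi^1(L^3)=H^1(L^3;\Z_{(3)})=0$. So
$\partial\alpha'=0$, and $\alpha'=j\alpha$ for some $\alpha\in\pi^2(L^5)$. By Toda's
theorem, the pullback of $\alpha$ to $S^5$ is nonzero.

Suppose $\alpha$ mapped to zero in $H^2(L^5;\F_3)\cong H^2(L^5;\Z_{(3)})$. Since
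$\pi_1=\pi_2=0$, it would factor through the top cell of $L^5$. Its pullback to $S^5$
would then lie in $3\pi_3=0$, a contradiction. So $\alpha$ maps to a generator of
$H_{3\beta-3}$. By \S\ref{tate}, this group is spanned by $\delta(1/b^2v)$.
\end{proof}

Lift $s_1,s_2$ to $B$, and lift $x_i$ to $\partial s_i\in A_\star$. We keep the same
names for the lifts. After fixing the sign of $\alpha$, Lemma~\ref{assoc} says that odd
classes in $B$ satisfy
\[
(aa')a''-a(a'a'')=j(\alpha\,\partial a\,\partial a'\,\partial a'').
\]
Put $q=s_1s_2=-s_2s_1$. Since $s_1^2=s_2^2=0$, we get
\[
qs_2=j(\alpha x_1x_2^2),\qquad qs_1=-j(\alpha x_1^2x_2),
\]
and therefore
\[
q\,dq=q(x_1s_2-x_2s_1)=2j(\alpha x_1^2x_2^2).
\]
The classes $\partial(zq)$ and $\partial q$ lift $d(zs_1s_2)=U$ and $d(s_1s_2)=V$.
Their product is
\begin{equation}\label{hidden}
\partial(zq)\,\partial q=\partial\bigl(z(q\,dq)\bigr)=2b\alpha x_1^2x_2^2
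=\pm\delta(x_1^2x_2^2/bv).
\end{equation}
This is nonzero, because $x_1^2x_2^2=d(x_1s_1x_2^2)$ belongs to the common basis
\eqref{cb}.

Since $(A^d)^2=0$, changing the lifts changes their product by an element of
$UA^d+VA^d$. Give the exterior generators of $K$ weight $1$ and the other generators
weight $0$. Then $d$ is homogeneous, so $A^g$ and its module
$A^d\cong\Sigma^{-1}N\otimes_PA^g$ are graded by nonnegative weights. The elements $U$
and $V$ have weights $2$ and $1$, whereas \eqref{hidden} has weight $0$. So no choice
of lifts has product zero.

Finally, $B/\alpha B$ is associative by Lemma~\ref{assoc}. It still maps onto $K$ with
$b$-divisible kernel, and $j$ and $\partial$ pass to the quotients by $\alpha$. The
construction of $\psi$ in \S\ref{split} therefore gives a ring section of
$A_\star/\alpha A_\star\to A^g$. \qed

\end{document}
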